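\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\U{\mathcal{U}}
\newcommand\sHom{\mathcal{H}om}
\newcommand\HK{hyper-K\"ahler}

\begin{document}
\title{Derived equivalent hyper-K\"ahler fourfolds from a single reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G.~and M.~Kapustka that two \HK{} fourfolds of $K3^{[2]}$-type and Picard rank $1$ with Hodge isometric transcendental lattices are derived equivalent, up to a canonical twist in certain degrees. Every such isometry comes from one reflection, and the twists can be read off from the relative position of two lattices. We also recover the number of Fourier--Mukai partners, with a correction in degree $2$.
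\end{abstract}
\subjclass{14J42, 14F08}
\keywords{\HK{} fourfolds, twisted derived categories, neighbouring lattices}
\maketitle

\section{Introduction}
The derived category of a projective K3 surface and its transcendental lattice determine each other, as was shown by Mukai and Orlov \cite{Mu,Or}. For manifolds of $K3^{[n]}$-type one implication persists: derived equivalent manifolds have Hodge isometric transcendental lattices (\cite{T}, \cite[Corollary 9.3]{Be}). The converse, for fourfolds of Picard rank $1$ and with a twist in some degrees, is the main result of G.~and M.~Kapustka in \cite{KK}. The aim of this paper is to give a simpler proof of it.

Let $X$ and $Y$ be complex projective \HK{} fourfolds of $K3^{[2]}$-type with transcendental lattices $T_X$ and $T_Y$. Suppose that $\Pic(X)$ is generated by an ample class $L_X$ of square $2d$ and divisibility $\gamma\in\{1,2\}$. Let $\tau(d)$ count the primes dividing $d$, with the convention $\tau(1)=1$. As in \cite{KK}, Fourier--Mukai partners of $X$ are counted among fourfolds of $K3^{[2]}$-type, and $X$ itself is included.

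\begin{thm}[{cf.~\cite[Theorem 1.2]{KK}}]\label{main1}
Assume that $\gamma=2$, or $d\equiv 1 \bmod 4$, or $8\mid d$. Then $D^b(X)\simeq D^b(Y)$ if and only if $T_X$ and $T_Y$ are Hodge isometric. Moreover, $X$ has $2^{\tau(d)}$ Fourier--Mukai partners if $\gamma=1$ and $2^{\tau(d)-1}$ if $\gamma=2$, with one exception: if $d=1$ and $T_X$ has a Hodge isometry of order $4$, then $X$ is its own only partner.
\end{thm}

The exception is not recorded in \cite{KK}, but it does occur (see Section \ref{degree2}). For the other degrees we need the Brauer class $\theta_X=[\frac{\delta_X}{2}]$, where $\delta_X$ is any class of square $-2$ and divisibility $2$.

\begin{thm}[{cf.~\cite[Theorem 1.3]{KK}}]\label{main2}
In all remaining cases, if $T_X$ and $T_Y$ are Hodge isometric, then $D^b(X,\theta_X)\simeq D^b(Y,\theta_Y)$.
\end{thm}

Both theorems are proved in Section \ref{proof}. The idea is to regard $H^2(X,\ZZ)$ and $H^2(Y,\ZZ)$ as two lattices in one rational space. Each is generated by the common transcendental lattice $T$ and one more vector. For a good choice of these two vectors, the reflection that exchanges them also exchanges the lattices (Lemma \ref{reflection}). To such a reflection Markman \cite{Mar1} attaches a twisted vector bundle on $X\times Y$. We show that it gives an equivalence, whose twist on $X$ differs from $\theta_X$ by a generator of the image of $H^2(Y,\ZZ)$ in $\Br(X)$. This image lies in $\{0,\theta_X\}$, because $H^2(Y,\ZZ)$ pairs integrally with $T$. So the twist is $\theta_X$ or $0$, and the degree enters only when we ask which of the two occurs.

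The use of Markman's bundles for this problem is due to \cite{KK}, and his existence theorem remains the deep input. So does the plan of checking the equivalence by means of Verbitsky's invariance of cohomology. What we remove is the classification in \cite[\S\S 3--4]{KK}. There, reflections and polarisations depending on three integer parameters are written down, their twists and their actions on discriminant groups are computed, and all isometries are then shown to be reached, in four separate cases. We also avoid the stability of the fibres of the kernel, on which \cite[Theorem 2.3]{KK} rests, by restricting a connection to them. The same connection is used in \cite{BBMVZ} to prove that the fibres are stable. The method of \cite{KK} has been developed further in \cite{MSYZ,Z,HS}. No result of \cite{KK} or of these later papers is used below.

Our lattice arguments have models for K3 surfaces. Lemma \ref{reflection} is a non-unimodular analogue of Buskin's description of isometries of cyclic type \cite[Proposition 3.3]{Bu}. The relation between such isometries, Kneser's neighbouring lattices and Brauer classes is studied by Huybrechts \cite{H2} and Valloni \cite{Va}. Counting partners through overlattices goes back to \cite{Og,HLOY}.

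\section{Preliminary}
In this section we fix notation and follow a Fourier--Mukai kernel along a twistor path.

\subsection{Lattices and Brauer classes}\label{lattices}
For $X$ of $K3^{[2]}$-type we write
$$\Lambda_X=H^2(X,\ZZ)\simeq U^3\oplus E_8(-1)^2\oplus\ZZ\delta,\qquad \delta^2=-2.$$
This is the only even lattice of signature $(3,20)$ and discriminant $2$ (see \cite[Theorem 1.3.3 and Corollary 1.13.3]{N}). Its dual is $\Lambda_X^*=\Lambda_X\cup(\frac{\delta_X}{2}+\Lambda_X)$. Since $H^3(X,\ZZ)=0$, for projective $X$ the exponential sequence gives
\begin{equation}\label{brauer}
\Br(X)=H^2(X,\QQ)/(\Lambda_X+\Pic(X)_\QQ).
\end{equation}
We write $[B]$ for the class of $B\in H^2(X,\QQ)$. The description of $\Lambda_X^*$ shows that $\theta_X$ is independent of $\delta_X$.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] An isometry $\Lambda_X\to\Lambda_Y$ is a parallel transport operator if and only if it preserves the natural orientations of positive three-spaces. A Hodge isometry $\Lambda_X\to\Lambda_Y$ taking a K\"ahler class to a K\"ahler class is induced by an isomorphism \cite[Theorem 1.3 and Lemma 9.2]{Mar3}.
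\item[(F2)] The period map is surjective, and $X$ is projective if $\Pic(X)$ contains a class of positive square \cite[Theorems 8.1 and 3.11]{H1}.
\item[(F3)] Let $L\in\Lambda_X$ be primitive, of square $2d>0$ and divisibility $\gamma$, and let $e,f$ be the standard basis of one copy of $U$. Up to isometry, either $\gamma=1$ and $L=e+df$, or $\gamma=2$, $d\equiv3\bmod4$ and $L=2e+\frac{d+1}{2}f+\delta$ (see \cite[\S3]{GHS}). Thus $L^\perp$ contains $U^2$ and has discriminant $4d/\gamma^2$. This number determines both $\gamma$ and $d$.
\end{enumerate}

\subsection{Kernels along twistor paths}\label{twistor}
A \emph{diagonal twistor path} from $X_0\times Y_0$ to $X\times Y$ consists of finitely many steps. In each step both factors are given \HK{} structures, and the complex structure of the product is replaced by another one on its twistor sphere. The two underlying smooth manifolds never change, so their cohomology groups are identified along the path.

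A unitary connection is \emph{hyperholomorphic} if its curvature has type $(1,1)$ for every complex structure on the sphere. It then defines a holomorphic structure for each of them. A holomorphic projective bundle \emph{deforms along the path} if, at every step, its holomorphic structure comes from such a connection, which then provides the holomorphic structure for the next step. This is the deformation used in \cite{Mar1}. There it is phrased in terms of the associated Azumaya algebra, whose multiplication is parallel for its Hermite--Einstein connection (see \cite[\S6]{Mar2}).

We need two results, due to Verbitsky and to C\u{a}ld\u{a}raru.
\begin{enumerate}
\item[(V)] For a vector bundle with a hyperholomorphic connection on a compact \HK{} manifold, the dimensions of the cohomology groups are the same for all complex structures on the sphere \cite[Corollary 8.1]{V}.
\item[(C)] Let $X,Y$ be smooth projective varieties with trivial canonical bundles. Let $E$ be a vector bundle on $X\times Y$ twisted by $(-\alpha,\beta)\in\Br(X)\times\Br(Y)$, and put $E_x=E|_{\{x\}\times Y}$. Then $E$ defines an equivalence $D^b(X,\alpha)\simeq D^b(Y,\beta)$ if and only if $\Hom(E_x,E_x)=\CC$ for all $x$ and $\Ext^*(E_x,E_{x'})=0$ for all $x\neq x'$ \cite[Theorem 3.2.1]{Ca1}.
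\end{enumerate}

The next lemma takes the place of \cite[Theorem 2.3]{KK} and \cite[Theorem 4.1]{Ca2}.

\begin{lem}\label{transport}
Let $X_0,Y_0,X,Y$ be projective of $K3^{[2]}$-type. Let $F$ be a vector bundle of rank $N$ on $X_0\times Y_0$ defining an equivalence $D^b(X_0)\simeq D^b(Y_0)$, and write $c_1(F)/N=(B,B')$. If $\PP(F)$ deforms along a diagonal twistor path ending at $X\times Y$, then
$$D^b(X,\pm[B])\simeq D^b(Y,\mp[B']),$$
where the sign depends only on conventions.
\end{lem}

\begin{proof}
On a product of good covers, lift the transition functions of the smooth bundle $\PP(F)$ from $PGL_N$ to $SL_N$. We obtain a smooth vector bundle $E$ twisted by a cocycle with values in $\mu_N$. The class of this cocycle is $\pm c_1(F)\bmod N$, a sum of pull-backs from the two factors. After changing the lifts by roots of unity, the cocycle itself is therefore a product of two pull-backs. All the $E_x$ are then twisted by the same cocycle, so that
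$$H_{x,x'}=\sHom(E_x,E_{x'})$$
is an untwisted smooth bundle on the second factor. Since $SL_N\to PGL_N$ is a finite covering, a holomorphic structure or a unitary connection on $\PP(F)$ induces one on $E$, and hence on $H_{x,x'}$.

At the start of the path, $E$ and $F$ have the same holomorphic projectivisation, so $H_{x,x'}$ and $\sHom(F_x,F_{x'})$ differ by a line bundle. Both have $c_1=0$ and $Y_0$ is simply connected, so this line bundle is trivial. Hence $h^0(H_{x,x})=1$, and $H_{x,x'}$ has no cohomology for $x\ne x'$.

At each step, the slices over $x$ and $x'$ are complex submanifolds for all complex structures on the sphere. The connection induced on $H_{x,x'}$ is thus hyperholomorphic, and by (V) the numbers $h^i(H_{x,x'})$ do not change.

At the end of the path, $E$ is a holomorphic bundle on $X\times Y$ twisted by $\pm([B],[B'])$. It is algebraic by GAGA, and (C) applies.
\end{proof}

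\section{The twisted equivalence attached to a reflection}\label{sec3}
In this section we describe the twists of Markman's bundle in terms of the lattices $\Lambda_X$ and $\Lambda_Y$ alone. For a class $u$ of square $2r\neq0$, let $\rho_u(x)=x-\frac{(x,u)}{r}u$ be the reflection in $u$.

\begin{prop}\label{twists}
Let $X,Y$ be projective of $K3^{[2]}$-type. Identify $H^2(X,\QQ)$ with $H^2(Y,\QQ)$ by a Hodge isometry $\phi$ that takes a K\"ahler class to a K\"ahler class. Assume that $\Lambda_Y=\rho_u(\Lambda_X)$ for some $u\in\Lambda_X$ of divisibility $1$ and square $2r>0$. Then
$$D^b(X,\theta_X+[b_X])\simeq D^b(Y,\theta_Y+[b_Y])$$
for some rational classes $b_X,b_Y$ satisfying
$$\Lambda_X+\ZZ b_X=\Lambda_X+\Lambda_Y=\Lambda_Y+\ZZ b_Y.$$
\end{prop}

Before the proof, let us state what we take from Markman's work.

\begin{thm}[{\cite[Lemma 7.1, Corollary 7.3, (7.11), Theorem 8.4, Corollary 8.5]{Mar1}}]\label{markman}
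Let $X,Y$ be of $K3^{[2]}$-type, and let $\phi\colon H^2(X,\QQ)\to H^2(Y,\QQ)$ be a Hodge isometry taking a K\"ahler class to a K\"ahler class. Assume that $-\phi\rho_u$ is a parallel transport operator for some $u\in\Lambda_X$ of divisibility $1$ and square $2r\geq4$. Then there are projective K3 surfaces $M$ and $S$, a universal bundle $\U$ of rank $r$ on $M\times S$, and a diagonal twistor path from $M^{[2]}\times S^{[2]}$ to $X\times Y$, with the following properties.
\begin{enumerate}
\item The kernel $\U^{[2]}$ of the induced equivalence $D^b(M^{[2]})\simeq D^b(S^{[2]})$ is a vector bundle of rank $2r^2$, and $\PP(\U^{[2]})$ deforms along the path.
\item If $c_1(\U)=(h_M,h_S)$, then $c_1(\U^{[2]})/2r^2\equiv(\frac{h_M}{r}+\frac{\delta_M}{2},\frac{h_S}{r}+\frac{\delta_S}{2})$ modulo integral classes.
\item Write $\Lambda_X=H^2(M,\ZZ)\oplus\ZZ\delta_M$ and $\Lambda_Y=H^2(S,\ZZ)\oplus\ZZ\delta_S$ by means of the path. Then $\phi(\delta_M)=\pm\delta_S$, and $\phi$ acts on $H^2(M,\QQ)$, up to sign, by the K\"unneth component of $\ch_2(\U)-c_1(\U)^2/2r$ in $H^2(M,\QQ)\otimes H^2(S,\QQ)$.
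\end{enumerate}
\end{thm}

\begin{proof}[Proof of Proposition \ref{twists}]
If $r=1$, then $\Lambda_X=\Lambda_Y$, so $X\simeq Y$ by (F1) and we take $b_X=b_Y=0$. Let $r\geq2$. The isometry $-\phi\rho_u$ is integral, and it preserves orientations because $\phi$ and $-\rho_u$ do. By (F1), Theorem \ref{markman} applies. Lemma \ref{transport} now gives the equivalence, with $b_X=\pm h_M/r$ and $b_Y=\mp h_S/r$.

It remains to locate these classes. In $H^2(M,\QQ)\otimes H^2(S,\QQ)$, the component of $\ch_2(\U)=\frac12c_1(\U)^2-c_2(\U)$ is integral, and that of $c_1(\U)^2/2r$ is $\frac1r h_M\otimes h_S$. So (3) gives $\Lambda_X\subset\Lambda_Y+\ZZ b_Y$. The inverse of an isometry is its transpose, so also $\Lambda_Y\subset\Lambda_X+\ZZ b_X$. On the other hand, $u$ has divisibility $1$, so $\Lambda_X+\Lambda_Y=\Lambda_X+\ZZ\frac ur$. This lattice has index $r$ over $\Lambda_X$ and, applying $\rho_u$, over $\Lambda_Y$. Since $rb_X\in\Lambda_X$ and $rb_Y\in\Lambda_Y$, the two equalities follow.
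\end{proof}

\section{Isometries of transcendental lattices as reflections}\label{sec4}
From now on $X$ has Picard rank $1$, and $Y$ is a projective fourfold of $K3^{[2]}$-type with a Hodge isometry $T_X\simeq T_Y$. Then $Y$ has Picard rank $1$ too, and by (F3) its ample generator $L_Y$ has the same square and divisibility as $L_X$. We extend the isometry by $L_X\mapsto L_Y$ and use it as an identification. Thus $\Lambda_X$ and $\Lambda_Y$ are lattices in one rational Hodge structure
$$V=T_\QQ\oplus\QQ L,\qquad T=T_X=T_Y,\quad L=L_X=L_Y.$$
Let $\pi\colon V\to T_\QQ$ be the orthogonal projection, and put $P_X=\pi(\Lambda_X)$ and $P_Y=\pi(\Lambda_Y)$. Both lie in $T^*$. Pairing with $L$ identifies $\Lambda_X/T$ and $\Lambda_Y/T$ with $\gamma\ZZ$, so both $P_X$ and $P_Y$ contain $T$ with index
$$m=2d/\gamma.$$
All the equivalences we need come from the following statement.

\begin{prop}\label{key}
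If $P_X=P_Y$, then $D^b(X,\theta_X)\simeq D^b(Y,\theta_Y)$. If $P_X\neq P_Y$, then $D^b(X)\simeq D^b(Y)$.
\end{prop}

We first construct the reflection.

\begin{lem}\label{reflection}
There is a class $u\in\Lambda_X$ of divisibility $1$ and positive square such that $\Lambda_Y=\rho_u(\Lambda_X)$.
\end{lem}

\begin{proof}
Put $K=\Lambda_X\cap\Lambda_Y$. Since $T\subset K$, the groups $\Lambda_X/K$ and $\Lambda_Y/K$ are cyclic. They have the same order $r$, because $\Lambda_X$ and $\Lambda_Y$ have the same discriminant. Let $v\in\Lambda_X$ and $w\in\Lambda_Y$ generate them.

The integer $r(v,w)$ is prime to $r$. Indeed, suppose that a prime $p$ divides both. Then $z=\frac rp w$ lies in $\Lambda_Y$ but not in $\Lambda_X$, and it pairs integrally with $K$ and with $v$. Hence $z\in\Lambda_X^*\setminus\Lambda_X=\frac{\delta_X}{2}+\Lambda_X$, so $z^2\notin\ZZ$. This contradicts $z\in\Lambda_Y$. After multiplying $v$ by an integer prime to $r$, we may therefore assume that $(v,w)\in-\frac1r+\ZZ$.

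By (F3), $K$ contains two orthogonal hyperbolic planes, with standard bases $e_1,f_1$ and $e_2,f_2$. Subtracting from $v$ and $w$ their projections to this unimodular sublattice, we make them orthogonal to it. Now replace them by
$$v+e_1-\tfrac{v^2}{2}f_1\qquad\text{and}\qquad w+e_2-\tfrac{w^2}{2}f_2-\big((v,w)+\tfrac1r\big)f_1 .$$
The new generators satisfy $v^2=w^2=0$ and $(v,w)=-\frac1r$.

Set $u=r(v-w)\in K$. Then $u^2=2r$ and $(u,v)=1$, so $u$ has divisibility $1$ and $\rho_u(v)=w$. For $x\in K$ we have $\rho_u(x)=x-(x,v-w)u\in K$. Hence $\rho_u$ maps $\Lambda_X=K+\ZZ v$ onto $K+\ZZ w=\Lambda_Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{reflection} we can apply Proposition \ref{twists}, and we only have to identify $[b_X]$ and $[b_Y]$. By \eqref{brauer}, the projection $\pi$ identifies $\Br(X)$ with $T_\QQ/P_X$. As $T$ is primitive in $\Lambda_X$, we have $\pi(\Lambda_X^*)=T^*$, and therefore
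\begin{equation}\label{theta}
T^*/P_X=\{0,\theta_X\}.
\end{equation}
The class $[b_X]$ generates the subgroup $(P_X+P_Y)/P_X$ of this group. Since $P_X$ and $P_Y$ have the same index over $T$, this subgroup vanishes exactly when $P_X=P_Y$. So $[b_X]=0$ if $P_X=P_Y$, and $[b_X]=\theta_X$ otherwise. The same holds for $Y$, and $2\theta_X=2\theta_Y=0$.
\end{proof}

\section{Fourfolds of Picard rank $1$ with a given transcendental lattice}\label{sec5}
In this section we list the possible lattices $\Lambda_Y\subset V$ and deduce the main theorems.

\subsection{Gluing vectors}
Let $A=T^*/T$, with its quadratic form $q\colon A\to\QQ/2\ZZ$, and set
$$\Sigma=\{t\in A\mid q(t)=-\gamma/m\}.$$
By (F3), the group $A$ has order $2m/\gamma$ and is killed by $m$, and $\gcd(\gamma,m)=1$. For $t\in\Sigma$, the product $(t,t)\in\QQ/\ZZ$ has order $m$. Hence $t$ has order $m$ and
\begin{equation}\label{split}
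A=\langle t\rangle\oplus t^\perp,\qquad |t^\perp|=2/\gamma.
\end{equation}
Let $G$ be the group of Hodge isometries of $T$.

\begin{lem}\label{partners}
For each $t\in\Sigma$ there is a projective fourfold $Y_t$ of $K3^{[2]}$-type with transcendental lattice $T$ and $P_{Y_t}/T=\langle t\rangle$. The map $t\mapsto Y_t$ identifies $\Sigma/G$ with the set of isomorphism classes of projective fourfolds of $K3^{[2]}$-type whose transcendental lattice is Hodge isometric to $T$.
\end{lem}

\begin{proof}
Lift $t$ to $\tilde t\in T^*$ and put $\Lambda_t=T+\ZZ(\frac Lm+\tilde t)$. This is an even lattice containing $T$ and $L$ primitively. It has index $m$ over $T\oplus\ZZ L$, so its discriminant is $2$ and it is isometric to $\Lambda_X$. By (F2) it is Hodge isometric to $H^2(Y_t,\ZZ)$ for a projective $Y_t$. Changing the sign of the isometry if necessary, we may assume that $L$ is ample.

Conversely, let $Y$ be as in Section \ref{sec4}. A vector of $\Lambda_Y$ whose product with $L$ is $\gamma$ has the form $\frac Lm+\tilde t$ with $\tilde t\in T^*$. Its square is even, so $t\in\Sigma$ and $\Lambda_Y=\Lambda_t$. Thus $Y\simeq Y_t$ by (F1). Again by (F1), $Y_t\simeq Y_{t'}$ if and only if there is a Hodge isometry $\Lambda_t\to\Lambda_{t'}$ fixing $L$, that is, if and only if $t'\in Gt$.
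\end{proof}

Write $\Lambda_X=\Lambda_{t_0}$, so that $P_{Y_t}=P_X$ if and only if $t\in\langle t_0\rangle$. Let $\omega$ be the number of primes dividing $d$. Thus $\omega=\tau(d)$ for $d>1$, and $\omega=0$ for $d=1$. The congruences in the next proof also occur in \cite[Lemmas 4.2 and 4.5]{KK}.

\begin{lem}\label{count}
Exactly $2^\omega$ elements of $\Sigma$ lie in $\langle t_0\rangle$. There are $2^\omega$ further elements if $d\equiv1\bmod4$ or $8\mid d$, and none otherwise.
\end{lem}

\begin{proof}
If $\gamma=2$, then $d\equiv3\bmod4$ and $A=\langle t_0\rangle$. We have $at_0\in\Sigma$ if and only if $a^2\equiv1\bmod d$, which has $2^\omega$ solutions.

If $\gamma=1$, then in the notation of (F3) the group $t_0^\perp$ is generated by $\frac\delta2$. For $a\in\ZZ/2d\ZZ$ and $b\in\{0,1\}$, we have $at_0+b\frac\delta2\in\Sigma$ if and only if
$$a^2\equiv1-bd\pmod{4d}.$$
For $b=0$, the substitution $a=2k-1$ gives $k(k-1)\equiv0\bmod d$, which has $2^\omega$ solutions. The congruence for $b=1$ differs from that for $b=0$ only modulo the largest power $2^j$ dividing $4d$. If $d$ is odd, then $j=2$, and $1-d$ has two square roots when $d\equiv1\bmod4$ and none otherwise. If $d$ is even, then $j\geq3$, and $1-d$ has four square roots when $8\mid d$ and none otherwise. Whenever there are roots, there are as many as for $1$.
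\end{proof}

\subsection{An example: fourfolds of degree $2$}\label{degree2}
For $d=1$ we have $A=(\ZZ/2\ZZ)^2$ and $\Sigma=\{t_0,\frac\delta2\}$. These two elements generate different subgroups, so the corresponding fourfolds are derived equivalent by Proposition \ref{key}. In general they are dual double EPW sextics \cite{OG}.

They can, however, be isomorphic. As a lattice, $T=R\oplus R$ with $R=U\oplus E_8(-1)\oplus\langle-2\rangle$. The isometry $J(x,x')=(-x',x)$ has order $4$ and exchanges the two elements of $\Sigma$. Take a very general $z\in R_\CC$ with $(z,\bar z)>0$. Then $\sigma=(z,iz)\in T_\CC$ is a period with $J\sigma=-i\sigma$. Its product with a nonzero vector $(x,x')\in T$ is $(z,x+ix')\neq0$. By (F2), it is the period of a fourfold of degree $2$ and Picard rank $1$ for which $J\in G$. So the exception in Theorem \ref{main1} cannot be omitted.

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}\label{proof}
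Suppose that $T_Y$ is Hodge isometric to $T$, so that $Y\simeq Y_t$ for some $t\in\Sigma$.

Assume first that $d\not\equiv1\bmod4$ and $8\nmid d$. Then $P_Y=P_X$ by Lemma \ref{count}, and Proposition \ref{key} gives $D^b(X,\theta_X)\simeq D^b(Y,\theta_Y)$. This proves Theorem \ref{main2}. If moreover $\gamma=2$, then $P_X=P_Y=T^*$ by \eqref{split}, so both twists vanish by \eqref{theta}.

Assume now that $d\equiv1\bmod4$ or $8\mid d$. If $P_Y\ne P_X$, then Proposition \ref{key} gives $D^b(X)\simeq D^b(Y)$. If $P_Y=P_X$, choose $s\in\Sigma\setminus\langle t_0\rangle$ by Lemma \ref{count}. The same proposition gives
$$D^b(X)\simeq D^b(Y_s)\simeq D^b(Y).$$

Conversely, an equivalence $D^b(X)\simeq D^b(Y)$ induces a Hodge isometry $T_X\simeq T_Y$ by \cite[Corollary 9.3]{Be}. In the cases of Theorem \ref{main1}, the number of Fourier--Mukai partners of $X$ is therefore $|\Sigma/G|$, by Lemma \ref{partners}.

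The group $G$ is discrete and compact, hence finite. It acts faithfully on $H^{2,0}$, because $T$ contains no nonzero $(1,1)$-class. So $G$ is cyclic, and $-1$ is its only involution. By \eqref{split}, an isometry of $A$ fixing an element of $\Sigma$ is trivial. Thus the image $\bar G$ of $G$ in $O(A)$ acts freely on $\Sigma$, and it is a $2$-group by Lemma \ref{count}.

If $G$ has no element of order $4$, it follows that $\bar G$ is generated by $-1$. For $d>1$ we have $m>2$, so $|\bar G|=2$ and the number of partners is $|\Sigma|/2$. This equals $2^{\tau(d)}$ for $\gamma=1$ and $2^{\tau(d)-1}$ for $\gamma=2$. For $d=1$ the group $\bar G$ is trivial, and the number is $2=2^{\tau(1)}$.

If $J\in G$ has order $4$, then $J^2=-1$, so $(x,Jx)=0$ for all $x\in T_\QQ$. Hence $Jt_0\in t_0^\perp$, and \eqref{split} forces $m\leq2$, that is, $d=1$. Then $J$ exchanges the two elements of $\Sigma$, and there is exactly one partner. \qed

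\section{Summary}
The Picard rank plays almost no role in Section \ref{sec4}. Let $(X,L_X)$ and $(Y,L_Y)$ be any primitively polarised fourfolds of $K3^{[2]}$-type, with a Hodge isometry $L_X^\perp\simeq L_Y^\perp$, and take $T=L_X^\perp$. Then $\Br(X)$ is a quotient of $T_\QQ/P_X$, and the twists were computed in the latter group. So Proposition \ref{key} holds in this setting, with the same proof.

The following question, raised for $d=6$ in \cite[\S7]{KK}, is not addressed by Proposition \ref{key}.

\begin{prob}
In the cases of Theorem \ref{main2}, are $D^b(X)$ and $D^b(Y)$ equivalent as well?
\end{prob}

\end{document}
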